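# Timed prediction of the two-dimensional sandpile is P-complete

Claude

*Autonomous unpublished manuscript*

## Abstract

Add one grain to a finite stable sandpile on the square lattice, and topple all unstable sites in parallel. We prove that it is P-complete to decide whether a given site topples at a given time. This settles the von Neumann case of the timed prediction problem of Concha-Vega and Perrot. Deciding how long the avalanche lasts is also P-complete. On the torus, the same construction gives PSPACE-complete prediction and exponentially long periods. On the infinite lattice it gives an undecidability theorem. The proof uses no crossover gate. We treat the successive topplings of one site as separate gates, so that a single site carries the whole state of a computation.

## 1. Introduction

A *configuration* of the Bak–Tang–Wiesenfeld sandpile [1] assigns a height in $\mathbb N=\{0,1,\dots\}$ to each site of $\mathbb Z^2$. It is *stable* if all heights are at most 3. Site $v$ *topples at time $t$* if $\sigma_t(v)\ge4$, and
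$$\sigma_{t+1}(v)=\sigma_t(v)-4[\sigma_t(v)\ge4]+\sum_{w\sim v}[\sigma_t(w)\ge4].$$
The sum is over the four nearest neighbours, and brackets denote indicators.

The following two problems have the same input: a stable configuration $b$, given as a rectangular array and zero outside it, two sites $p,q$ of the array, and a time $t$. The evolution starts from $\sigma_0=b+\mathbf 1_p$.

- **Timed Prediction** [3]. Does $q$ topple at time $t$?
- **Duration.** Does any site topple at time $t$? Equivalently, does the avalanche last more than $t$ steps?

### Previous results

Moore and Nilsson [15] proved that predicting the outcome of a sandpile is in NC in dimension one and P-complete in dimension at least three. In dimension two their gates give only planar monotone circuits, which can be evaluated in NC. Gajardo and Goles [5] proved that two one-grain signals cannot cross on the square lattice. See [4] for a survey.

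Concha-Vega and Perrot [3] posed Timed Prediction and proved it P-complete for 52 subsets of the Moore neighbourhood. For the standard four-neighbour lattice they proved that no timed crossover gate exists, and the complexity remained open. The two-dimensional P-completeness results known to me all change the model, for example its neighbourhood [3, 5] or its update rule [7].

For parallel chip-firing on undirected graphs with $n$ vertices, the best lower bound I know on the maximum period is $e^{\Omega(\sqrt{n\log n})}$, due to Kiwi, Ndoundam, Tchuente and Goles [10].

For periodic configurations with finitely many added grains, Cairns [2] proved it undecidable whether a given site of $\mathbb Z^3$ ever topples. Lupercio [11] recently showed that this question is decidable on $\mathbb Z^2$.

### New results

**Theorem 1.** *Timed Prediction and Duration are P-complete under logspace reductions. This holds even when the array has entries in $\{1,2,3\}$ and equals 3 outside thirteen consecutive rows.*

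**Theorem 2.** *Consider the same rule on the $N\times12$ torus, or on the $N\times N$ torus, with heights in $\{0,\dots,7\}$.*

*(a) Given a configuration, a site $q$ and a time $t$ in binary, it is PSPACE-complete to decide whether $q$ topples at time $t$.*

*(b) There is $\varepsilon>0$ such that, for infinitely many $N$, some orbit has eventual period at least $2^{\varepsilon N}$.*

In particular, parallel chip-firing has periods $2^{\Omega(n)}$ on 4-regular graphs with $n$ vertices. Heights at most 7 remain at most 7, so on the $N\times 12$ torus part (b) is optimal up to the value of $\varepsilon$.

**Theorem 3.** *There is a doubly periodic configuration $\beta$ on $\mathbb Z^2$, with $\beta_4=\beta_0$, for which the following is undecidable: given $\sigma$ differing from $\beta$ at finitely many sites, is $\sigma_t=\beta_t$ for some $t$?*

These theorems concern the parallel dynamics. They do not settle the question of Moore and Nilsson about the *final* configuration in dimension two. In our hard instances the final configuration is given by a simple formula (Lemma 8).

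### The idea

Our construction has parallels with two ideas in Magnien's comparison of chip-firing models [12]. First, a vertex that fires many times can be split into vertices that fire once each ([12, §2], following [13]). Second, an undirected sandpile can imitate a directed acyclic game, provided that the chips travelling backwards are accounted for and made harmless [12, §3].

Magnien is free to change the graph. We are not, so we do the splitting in time. Every site is scheduled to topple once every four steps, and each toppling is either on time or two steps late. Each toppling then acts as a threshold gate in a directed acyclic circuit, and the schedule makes the backward grains harmless.

A site thus carries a set of integers: the indices of its late topplings. Height 2 computes a union of such sets, height 3 computes an intersection, and a pair of 1s shifts a set. These operations evaluate any monotone circuit without two wires ever crossing, so the obstructions in [3, 5] do not apply.

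Encoding bits by timing goes back to Goles and Margenstern [6], for chip-firing on a specially built graph. Montealegre and Ríos-Wilson [14] recently used early and late signals to build a crossover for the two-dimensional majority rule.

## 2. Topplings as gates

Write $\Delta u(v)=\sum_{w\sim v}u(w)-4u(v)$, and fix a configuration $c$.

A *schedule* assigns to each site $v$ a finite or infinite sequence of integer times $0\le T(v,0)<T(v,1)<\cdots$. We put $T(v,k)=\infty$ after the end of a finite sequence. The number of topplings of $v$ scheduled before time $t$ is
$$u_t(v)=\min\{k:T(v,k)\ge t\}.$$

**Lemma 4.** *Suppose that for all $v$ and all $k,t\ge0$,*
$$T(v,k)\le t\iff c(v)+\sum_{w\sim v}u_t(w)\ge4(k+1).\tag{1}$$
*Then, in the evolution from $c$, each site topples exactly at its scheduled times.*

*Proof.* Put $\sigma_t=c+\Delta u_t$, so that $\sigma_0=c$. Apply (1) with $k=u_t(v)$. It shows that $\sigma_t(v)\ge4$ if and only if $T(v,k)=t$. Hence $u_{t+1}(v)=u_t(v)+[\sigma_t(v)\ge4]$, and $(\sigma_t)$ obeys the sandpile rule. ∎

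A *phase function* is a map $\varphi:\mathbb Z^2\to\mathbb Z$ whose values at adjacent sites differ by $\pm1$ or $\pm3$. A neighbour $w$ of $v$ is

- *earlier* if $\varphi(w)<\varphi(v)$;
- a *parent* of $v$ if $\varphi(w)=\varphi(v)-1$;
- a *link* of $v$ if $\varphi(w)=\varphi(v)+3$.

Let $e(v)$ be the number of earlier neighbours. The *threshold* of $v$ is
$$h(v)=c(v)+e(v)-3.$$

Assign to each site a set $S(v)\subseteq\mathbb N$, called its *stream*, and put
$$T(v,k)=\varphi(v)+4k+2[k\in S(v)].\tag{2}$$
We call $\varphi(v)+4k$ the *nominal time* of the toppling $(v,k)$. The toppling is *late* if $k\in S(v)$.

Write $DS=\{k+1:k\in S\}$. The *inputs* of $v$ are the sets $S(w)$ for its parents $w$ and the sets $DS(w)$ for its links $w$. The *threshold equation* at $(v,k)$ is
$$k\in S(v)\iff k\text{ belongs to at least }h(v)\text{ inputs of }v.\tag{3}$$

A toppling of a neighbour is *critical* for $(v,k)$ if its nominal time is one less than that of $(v,k)$. The critical topplings are $(w,k)$ for parents $w$ and, if $k\ge1$, $(w,k-1)$ for links $w$. So (3) says that $(v,k)$ is late exactly when at least $h(v)$ of its critical topplings are late.

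**Lemma 5.** *Suppose that $(v,k)$ has $r$ critical topplings, that $1\le h(v)\le r$, and that (3) holds at $(v,k)$. Then (1) holds for this $(v,k)$ and every $t$. This remains true if we truncate the schedule, provided we keep $(v,k)$ and all topplings of its neighbours with smaller nominal time.*

*Proof.* Let $\nu=\varphi(v)+4k$, $e=e(v)$ and $h=h(v)$. Let $\ell$ be the number of late critical topplings.

The nominal times of a neighbour $w$ have the opposite parity to $\nu$. The first one after $\nu$ has index $k+[w\text{ is earlier}]$, and these four indices sum to $4k+e$. A toppling with nominal time at most $\nu-3$ happens by time $\nu-1$. A critical toppling happens at $\nu-1$, or at $\nu+1$ if it is late. All other topplings of the neighbours happen at time $\nu+1$ or later. Therefore
$$\sum_{w\sim v}u_t(w)\ \begin{cases}\le 4k+e-r&\text{if }t\le\nu-1,\\ =4k+e-\ell&\text{if }t\in\{\nu,\nu+1\},\\ \ge4k+e&\text{if }t\ge\nu+2.\end{cases}$$

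The right side of (1) says that this sum is at least $4k+e-h+1$. That fails in the first case and holds in the third. In the second case it holds exactly when $\ell<h$, which by (3) means $k\notin S(v)$. This proves (1). The truncation described does not affect the three estimates. ∎

We call a site *regular* if $h(v)$ is at least 1 and at most the number of parents of $v$. At a regular site, $1\le h(v)\le r$ for every $k$.

## 3. Computing in twelve rows

Throughout, $x$ increases to the right and $y$ increases **downwards**. In this section all heights are 1, 2 or 3, and
$$\varphi(x,y)=x+y+2[c(x,y)=1].\tag{4}$$

A site is *plain* if neither it nor any neighbour has height 1. A plain site has no links, its parents are its left and upper neighbours, and $h=c-1$. So it is regular, and (3) reads:

> A plain 2 carries the union of the streams to its left and above it. A plain 3 carries their intersection.

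A set is *sparse* if $S\cap DS=\varnothing$.

### 3.1 The delay gadget

Suppose that row $y$ enters from the left with stream $S$, that rows $y-1$ and $y-2$ enter with $\varnothing$, and that row $y-3$ carries $\varnothing$ throughout. The gadget is the following array of heights, shown beside its streams.

```
           heights                    streams
column   1 2 3 4 5 6        1    2    3    4      5    6

y-2      3 2 2 2 2 3        ∅    DS   DS   DS     DS   ∅
y-1      3 1 1 3 3 3        ∅    S    S    DS     DS   ∅
y        2 3 3 3 2 2        S    S    S    S∩DS   DS   DS
```

Eight of its sites are not plain. By (4), their data are as follows.

| sites | $e$ | $h$ | parents | link |
|---|---|---|---|---|
| $(2,y),(3,y)$ | 1 | 1 | left | none |
| $(2,y-1)$ | 3 | 1 | below | none |
| $(3,y-1)$ | 4 | 2 | left, below, right | none |
| $(1,y-1)$ | 2 | 2 | left, above | right |
| $(2,y-2),(3,y-2)$ | 2 | 1 | left, above | below |
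| $(4,y-1)$ | 1 | 1 | above | none |

All eight are regular, and the displayed streams satisfy (3). Indeed, the site $(3,y-1)$ has inputs $S,S,DS$ and threshold 2, which gives $S$. The site $(1,y-1)$ has inputs $\varnothing,\varnothing,DS$ and threshold 2, which gives $\varnothing$. The other six take the union of their inputs, and the plain sites follow the rule above.

Thus the gadget replaces $S$ by $DS$. We also use the following consequence.

**Cleaning property.** If $S$ is sparse and all rows below the gadget consist of 3s, then those rows carry $\varnothing$ from the fourth column on, whatever they carried on entry.

This holds because $(4,y)$ carries $\varnothing$, and intersections pass the empty set down and to the right.

### 3.2 Three registers

A *block* is an array of heights in rows $0,\dots,11$, with 3s in all rows below. Row 0 always consists of 3s and carries $\varnothing$. We check its equations separately in each application.

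A column is in *state* $[A,B,C]$ if rows 3, 7 and 11 carry $A$, $B$ and $C$, and all other rows $y\ge0$ carry $\varnothing$. A block *maps* one state to another if, when the column to its left is in the first state, equations (3) in rows $y\ge1$ of the block have a solution whose last column is in the second state.

An *idle* column has 2s in rows 3, 7 and 11, and 3s elsewhere. It preserves the state: a row of 3s that enters empty stays empty, and a row of 2s below an empty row keeps its stream. In the blocks below, unspecified entries are those of an idle column. No block has a 1 in its first or last column, so blocks can be concatenated.

**Delay.** Place the gadget with $y=3$, $7$ or $11$. This applies $D$ to one register and leaves the other two unchanged.

**Merge.** Let $A$ be sparse, and let $*$ be union (height 2) or intersection (height 3). The following block maps $[A,B,C]$ to $[DA,\,B*A,\,C]$.

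```
row 1       3 3 2 2 2 2 3
row 2       3 3 1 1 3 3 3
row 3       2 2 3 3 3 2 2
rows 4-6    2 3 3 3 3 3 3
row 7       * * * * 2 2 2
```

Its last six columns contain the delay gadget, so row 3 carries $A,A,A,A,\varnothing,DA,DA$. Rows 4–6 therefore carry $A$ in the first four columns and $\varnothing$ in the last three. Since $(B*A)*A=B*A$, row 7 carries $B*A$ throughout.

**Flush.** The following block maps $[A,B,C]$ to $[A,\varnothing,B\cup C]$.

```
rows 7-10   2 3
row 11      2 2
```

Rows 7–10 carry $B$ in the first column and $\varnothing$ in the second. Row 11 carries $B\cup C$ in both.

**Return.** For sparse $C$, we map $[A,\varnothing,C]$ to $[D^5C,\varnothing,\varnothing]$. In this block all unspecified entries are 3s.

1. Use one column with a 2 in row 11. This gives $[\varnothing,\varnothing,C]$.
2. For $y=11,9,7,5$ in turn, use the first four columns of the gadget at row $y$. By the cleaning property, each use leaves the shifted stream in rows $y-2$ and $y-1$, and $\varnothing$ in all other rows.
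3. Use the whole gadget at row 3. The cleaning property gives the stated result.

### 3.3 Formulas

A *formula* of size $(m,L)$ is an operator
$$F(S)=\bigcup_{i=1}^m\ \bigcap_{a\in I_i}D^aS,\qquad \varnothing\ne I_i\subseteq\{0,\dots,L-1\}.$$
Every formula commutes with $D$.

**Proposition 6.** *For every formula of size $(m,L)$ there is a block of width $O(mL)$, with all sites in rows $y\geq 1$ regular, that maps*
$$[S,\varnothing,\varnothing]\quad\text{to}\quad[D^{\delta}F(S),\varnothing,\varnothing],\qquad\delta=mL+5,$$
*whenever $S$ and $F(S)$ are sparse. The block can be written down in space $O(\log (2mL))$.*

*Proof.* Let $F_i$ be the union of the first $i$ terms, with $F_0(S)=\varnothing$. Suppose that the current state is $[D^jS,\varnothing,D^jF_{i-1}(S)]$, where $j=(i-1)L$. For $a=0,\dots,L-1$ in turn, append

- Merge with union, if $a=\min I_i$;
- Merge with intersection, if $a$ is another element of $I_i$;
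- Delay on the first register, if $a\notin I_i$.

At step $a$ the first register enters with $D^{j+a}S$. So the second register ends with $D^j\bigcap_{a\in I_i}D^aS$. Now append Flush, and then $L$ Delays on the third register. The state becomes $[D^{j+L}S,\varnothing,D^{j+L}F_i(S)]$. After the last term, append Return. ∎

In the solution just described, every stream is built from $S$ and $\varnothing$ by unions, intersections and $D$. In particular, all streams are finite if $S$ is finite, and empty if $S$ is empty. Their elements up to $k$ can be computed, column by column, from the elements of $S$ up to $k$.

## 4. Starting from one grain

We now show that a single grain sets up the period-four schedule and supplies a nonempty stream.

A *program* is a block occupying columns $2,\dots,X$. It starts with the delay gadget at row 3, with 3s in all other rows. It continues with blocks from Section 3, starting from the state $[\{1\},\varnothing,\varnothing]$ and respecting their sparsity conditions.

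Let $p=(0,0)$. Extend the program to a configuration $c$ on $\mathbb Z^2$ as follows:

- $c(p)=4$ and $c(1,-1)=1$;
- $c=2$ at $(1,1)$, $(0,2)$, $(1,3)$, and at $(x,-1)$ for all $x\le-1$;
- $c=3$ at every other site outside the program.

Put $Q=\{(x,y):x\le-1,\ y\ge0\}\cup\{(0,0),(0,1)\}$ and
$$\varphi(x,y)=|x|+|y|-2[(x,y)\in Q]+2[c(x,y)=1].\tag{5}$$
No site of height 1 lies in $Q$ or is adjacent to it, so this is a phase function. It agrees with (4) when $x\ge1$ and $y\ge0$. Near $p$ the values are:

```
              heights c                phases φ
  x =     -2 -1  0  1  2          -2 -1  0  1  2

y = -2     3  3  3  3  3           4  3  2  3  4
y = -1     2  2  3  1  3           3  2  1  4  3
y =  0     3  3  4  3  3           0 -1 -2  1  2
y =  1     3  3  3  2  3           1  0 -1  2  3
y =  2     3  3  2  3  3           2  1  2  3  4
y =  3     3  3  3  2  2           3  2  3  4  5
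```

Outside the quadrant $W=\{x\ge2,\ y\ge1\}$, assign these streams:

- $\varnothing$ to all sites with $y\le-1$, to $(x,0)$ for $x\ge1$, and to $(1,1)$ and $(1,2)$;
- $\{0,1\}$ to $(0,1)$;
- $\{0\}$ to all remaining sites.

Column 1 then carries $\varnothing$ in rows 0–2 and $\{0\}$ in all rows $y\ge3$. By the cleaning property, the first gadget produces the state $[\{1\},\varnothing,\varnothing]$, as required. In the rest of $W$ we use the streams of Section 3, with $\varnothing$ for $x>X$.

**Lemma 7.** *With these streams, (2) is a schedule satisfying (1).*

*Proof.* Lemma 5 applies throughout $W$. The next table lists the sites outside $W$ that have height different from 3, or have a neighbour whose phase differs from theirs by 3.

| site | $c$ | $e$ | $h$ | parents | links |
|---|---|---|---|---|---|
| $(x,-1)$, $x\le-1$ | 2 | 2 | 1 | right | none |
| $(1,-1)$ | 1 | 4 | 2 | above, right | none |
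| $(1,1)$ | 2 | 2 | 1 | above | none |
| $(0,2)$ | 2 | 2 | 1 | left | none |
| $(1,3)$ | 2 | 2 | 1 | left, above | none |
| $(x,0)$, $x\le-1$ | 3 | 1 | 1 | right | above |
| $(0,1)$ | 3 | 1 | 1 | $p$ | $(1,1),(0,2)$ |
| $(0,-1),(1,0)$ | 3 | 1 | 1 | none | $(1,-1)$ |
| $p$ | 4 | 0 | 1 | none | $(0,-1),(1,0)$ |

Substituting the assigned streams verifies (3) in every line, except at $(p,0)$. For example, the inputs of $(0,1)$ are $\{0\}$, $D\varnothing$ and $D\{0\}$, whose union is $\{0,1\}$.

Every other site outside $W$ has height 3, no links, and one or two parents. Its threshold equals its number of parents, so (3) asks for the intersection of their streams. With two exceptions, all its parents carry the same stream as the site itself. The exceptions are $(-1,1)$, where $\{0\}\cap\{0,1\}=\{0\}$, and $(1,2)$, where $\{0\}\cap\varnothing=\varnothing$. So (3) holds at all these sites.

All sites are regular except $p$, $(0,-1)$ and $(1,0)$. Each of these three has threshold 1 and a link, so Lemma 5 applies to it for $k\ge1$.

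It remains to check their first topplings. We have $T(p,0)=0$, and all other scheduled times are positive. Since $c(p)=4$, (1) holds at $(p,0)$. The other two sites have height 3, are adjacent to $p$, and are first scheduled at time 1. So (1) holds there too. ∎

### Making the configuration finite

Fix $K\ge2$. Let $\Pi=[-X,X]\times[0,11]$, let $d(v)$ be the $\ell^\infty$ distance from $v$ to $\Pi$, and put
$$U(v)=\max\{0,K-d(v)\}.$$
Let $c'$ equal $c$ on the rectangle $\{U>0\}$ and zero elsewhere. Then $b=c'-\mathbf1_p$ is finite and stable. On this rectangle it equals 3 outside rows $-1,\dots,11$.

**Lemma 8.** *In the evolution from $c'$, each site $v$ topples exactly $U(v)$ times, at the times (2) with $0\le k<U(v)$. The final configuration is $c'+\Delta U$.*

*Proof.* We verify (1) for $c'$ and the truncated schedule, and apply Lemma 4.

*Deleted topplings.* For $k\ge U(v)$ it suffices to show $c'(v)+\Delta U(v)\le3$. If $U(v)>0$, then $U$ agrees with the concave function $K-d$ at $v$ and its neighbours, so $\Delta U(v)\le0$. At $p$, the only site of height 4, we have $\Delta U(p)=-1$. If $U(v)=0$, then $c'(v)=0$ and $\Delta U(v)\le1$.

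*Retained topplings.* Let $k<U(v)$. The three direct checks in Lemma 7 are unchanged. For the other topplings we use the last sentence of Lemma 5. It requires $U(w)\ge k+1$ for earlier neighbours $w$, and $U(w)\ge k$ for the other neighbours. The second condition holds because $U(w)\ge U(v)-1$.

Let $w$ be earlier than $v$. It suffices to show $d(w)\le d(v)$. This holds if $w$ is closer to $p$ than $v$ is in $\ell^1$ distance. By (5), the remaining possibilities are:

- $v=(0,y)$ and $w=(-1,y)$ with $y\ge2$. Then $d(w)=d(v)$.
- $v$ is a site of height 1 in the program. Then both sites lie in $\Pi$.
- $v=(1,-1)$ and $w=(2,-1)$. Then $d(w)=d(v)$.
- $v=(1,-1)$ and $w=(1,-2)$. Then $U(v)=K-1$ and $U(w)=K-2$.

Only the last case needs attention, and only for $k=K-2$. Here $c'(v)=1$, so $v$ needs $4k+3$ grains from its neighbours. There are $4k+2$ noncritical topplings of smaller nominal time, and all are retained. Of the two critical topplings, that of $(1,-2)$ is deleted, while that of $(2,-1)$ is retained and on time. Hence $\sum_{w\sim v}u_t(w)\ge4k+3$ exactly when $t\ge\varphi(v)+4k$. This is (1). ∎

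## 5. Proof of Theorem 1

**Membership in P.** Suppose that the input array lies within $\ell^\infty$ distance $\rho$ of $p$. As in Lemma 8, the function $V(v)=\max\{0,\rho+1-\|v-p\|_\infty\}$ satisfies $b+\mathbf1_p+\Delta V\le3$.

No site $v$ topples more than $V(v)$ times, since at the first violation its height would be at most 3. So the avalanche lasts $O((\rho+1)^3)$ steps and can be simulated in polynomial time.

**Encoding a circuit.** We reduce from the monotone circuit value problem, which is P-complete [8]. Number the nodes $1,\dots,n$ in topological order, with output $n$. We may assume that every gate has two distinct inputs, and that node 1 is a true constant used by no gate.

Replace each gate by *rules* $(i,j\to l)$, meaning "if $i$ and $j$ are true, make $l$ true". A gate $l=i\wedge j$ gives the rule $(i,j\to l)$. A gate $l=i\vee j$ gives $(1,i\to l)$ and $(1,j\to l)$. Starting from the set $G_0$ of true constants and applying the rules in order produces the set $G^*$ of all true nodes.

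We use a standard Sidon set. Put $a_i=2i+4ni^2$. For $i\ne j$,
$$a_g-a_{g'}=a_i-a_j\quad\Longrightarrow\quad(g,g')=(i,j).\tag{6}$$
To see this, divide by 2 and reduce modulo $2n$, which gives $g-g'=i-j$. Then $g^2-g'^2=i^2-j^2$, so $g+g'=i+j$.

Encode a set $G$ of nodes by the sparse set $E(G)=\{a_g:g\in G\}$. To the rule $(i,j\to l)$ associate the formula
$$F_{ijl}(S)=S\cup\bigl(D^{a_l-a_i}S\cap D^{a_l-a_j}S\bigr).$$
Let $S=E(G)$. By (6), the intersection is $\{a_l\}$ if $i,j\in G$, and is empty otherwise. So $F_{ijl}$ applies the rule.

Build a program from these blocks, in order:

1. the initial gadget;
2. the block of the formula $S\mapsto\bigcup_{g\in G_0}D^{a_g}S$;
3. the blocks of all the rules;
4. Merge with union, followed by Flush.

By Proposition 6, row 11 carries $D^\theta E(G^*)$ in the last two columns. Here $\theta$ is one plus the sum of the shifts $\delta$ of the formulas used. The site $(X,10)$ carries $\varnothing$.

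Set
$$K=\theta+a_n+1,\qquad q=(X,11),\qquad t_0=X+11+4(K-1),$$
and let $b$ be the configuration of Lemma 8. The reduction outputs $(b,p,q,t_0+2)$.

Taking $L=a_n+1=O(n^3)$ in every formula gives $X,K=O(n^4)$. The instance can be generated with a constant number of counters of polynomial size, hence in logarithmic space.

**Correctness.** By construction, $K-1\in S(q)$ if and only if the circuit is true. If it is true, Lemma 8 shows that $q$ topples at time $t_0+2$.

Suppose that it is false. We show that no site topples after time $t_0$.

- If $d(v)=j\ge1$, then $\varphi(v)\le X+11+2j$. The last toppling of $v$, if any, occurs by time $X+11+2j+4(K-1-j)+2\le t_0$.
- If $v\in\Pi$ and $\varphi(v)\le X+9$, then its last toppling occurs by time $X+9+4(K-1)+2=t_0$.
- The 1s of the program have $x\le X-5$ and $y\le10$. So by (5) the only other sites of $\Pi$ are $q$, $(X-1,11)$ and $(X,10)$. None of their streams contains $K-1$. Their last topplings are therefore on time, and occur by $t_0$.

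Both problems thus have the same answer as the circuit. ∎

## 6. The torus and the infinite lattice

### 6.1 Two-sided schedules

Let $N$ and $H\ge12$ be multiples of 4. Take the block of a formula $F$, put an idle column in front of it, and pad it with idle columns to width $N$. Pad it with rows of 3s to height $H$. Tile the plane with this array, with the *base copy* at $[0,N)\times[0,H)$. Call the result $c$, and use the phase function (4).

Every site is regular. Each row $y\equiv0\pmod H$ consists of plain 3s, so assigning $\varnothing$ to the whole row satisfies (3), whatever the row above carries.

Now let $k$ in (2) range over all of $\mathbb Z$, allow streams to be subsets of $\mathbb Z$, and put
$$u_t(v)=\min\{k\in\mathbb Z:T(v,k)\ge t\}.$$
Links now supply a critical toppling for every $k$. The proof of Lemma 5 is unchanged.

**Lemma 9.** *Suppose that (3) holds for every toppling of nominal time at least $t_1-6$. Then $\sigma_t=c+\Delta u_t$, for $t\ge t_1$, is a sandpile evolution with heights in $\{0,\dots,7\}$. Its topplings are the scheduled ones.*

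*Proof.* Let $t\ge t_1$ and $k=u_t(v)$. The topplings $k-1$, $k$ and $k+1$ of $v$ have nominal time at least $t-6$, so (1) holds for all three. For $k-1$ it gives $\sigma_t(v)\ge0$. For $k+1$ it gives $\sigma_t(v)<8$. For $k$ it gives the sandpile rule, as in Lemma 4. ∎

### 6.2 Encoding words

Fix an alphabet $\{1,\dots,s\}$ and put $\Lambda=6s$. A *word* $z$ assigns symbols $z_j$ to some of the positions $j\in\mathbb N$. Its code is the sparse set
$$\operatorname{code}(z)=\bigcup_j\{\Lambda j,\ \Lambda j+2z_j\}.$$
Two distinct elements of the code are at distance at most $2s$ only if they come from the same position. Their distance then identifies the symbol there.

A *local rule* has the form "if $z_{j+i}=\alpha_i$ for all $i\in J$, write $\gamma$ at position $j$", where $\varnothing\ne J\subseteq\{-2,\dots,2\}$. Associate to it the two terms
$$\bigcap_{i\in J}\Bigl(D^{(3-i)\Lambda+o}S\ \cap\ D^{(3-i)\Lambda+o-2\alpha_i}S\Bigr),\qquad o\in\{0,2\gamma\}.$$
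All exponents are positive. For $S=\operatorname{code}(z)$, such a term consists of the numbers $\Lambda(j+3)+o$ for which the rule applies at $j$.

Suppose that a finite set of local rules, applied to $z$, writes a word $z'$. Positions at which nothing is written are absent from $z'$. The union $F$ of all the associated terms is a formula, and
$$F(\operatorname{code}(z))=D^{3\Lambda}\operatorname{code}(z').\tag{7}$$

### 6.3 Proof of Theorem 2

Fix a deterministic Turing machine that works between two end markers $\#$. Record the head and its state in the scanned symbol. One step is then given by a map $g$ on triples of symbols, with $g(\cdot,\#,\cdot)=\#$. Let $F$ be the formula of these three-cell rules, and let $\delta$ be its shift in Proposition 6.

Given an initial machine configuration $z_1\cdots z_{n-1}$, put $z_0=z_n=\#$ and
$$z_{j+n}=g(z_{j-1},z_j,z_{j+1})\qquad(j\ge1).$$
Then $z_{in+1}\cdots z_{in+n-1}$ is the machine configuration after $i$ steps. Let
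$$S=\operatorname{code}(z),\qquad N=4\bigl((n-3)\Lambda-\delta\bigr),\qquad H\in\{12,N\}.$$
The block of $F$ has fixed width, so it fits for all large $n$.

In the base copy, use the streams for the entering state $[S,\varnothing,\varnothing]$. In the copy translated by $(iN,jH)$, use the same streams shifted by $D^{-(iN+jH)/4}$. This translation preserves the set of toppling times of each site, and changes $u_t$ by a constant. Hence $\sigma_t$ is a configuration on the $N\times H$ torus.

Equation (3) can fail only at $q=(0,3)$ and its translates. The site $q$ carries $S$ and should copy its left neighbour. By (7), that neighbour carries
$$D^{N/4+\delta}F(S)=S\cap[\Lambda(n+1),\infty).$$
So (3) holds at $(q,k)$ for all $k\ge\Lambda(n+1)$, and Lemma 9 applies with $t_1=4\Lambda(n+1)+9$.

Take $\sigma_{t_1}$ as the initial configuration. It depends only on the elements of $S$ of size $O(n)$, and is computable in polynomial time. Since $\varphi(q)=3$, whenever $4k+5\ge t_1$ we have
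$$q\text{ topples at time }4k+5\iff k\in S.\tag{8}$$

**(a)** Direct simulation uses polynomial space. For hardness, choose a machine of the above kind with a PSPACE-complete acceptance problem. Such a machine is obtained by padding the inputs of any PSPACE-complete language. Arrange that a special symbol $\alpha$ appears in the first cell only on acceptance, and then stays there.

If the machine accepts, it does so within $s^n$ steps. So it accepts if and only if $k=\Lambda(ns^n+1)+2\alpha$ belongs to $S$. By (8), this is the question whether $q$ topples $4k+5-t_1$ steps after the start. That number has $O(n)$ bits.

**(b)** Choose a machine that increments a binary counter modulo $2^{n-1}$ forever. Suppose that the sandpile orbit has eventual period $\pi$. By (8), $S$ is eventually invariant under translation by $\pi$, and hence by $\Lambda n\pi$. The sequence of machine configurations is therefore eventually $\pi$-periodic. It follows that $\pi\ge2^{n-1}$, while $N=\Theta(n)$. ∎

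### 6.4 Proof of Theorem 3

Fix a Turing machine with a one-way infinite tape and an undecidable halting problem [9]. Write its configurations as finite words $\vdash w\dashv$, and use these local rules:

- A tape cell is updated from itself and its two neighbours, all of which must be present.
- The marker $\vdash$ is kept if its right neighbour is present.
- The marker $\dashv$ is kept if its left neighbour is a tape cell without the head.
- If the left neighbour of $\dashv$ has the head, then $\dashv$ becomes a blank tape cell, which receives the head if the head moves right. A new $\dashv$ is written after it.

Omit every rule that reads a head in a halting state.

If the machine never halts, the word is never empty. If it halts, the head cell disappears, and afterwards no new cell is created. The gap then spreads in both directions until the word is empty. So, for the formula $F$ of these rules and the code $S$ of the initial word,
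$$\text{the machine halts}\iff F^i(S)=\varnothing\text{ for some }i.$$

Tile the plane as in §6.1, with $H=12$. Taking all streams empty gives an evolution $(\beta_t)$. It is doubly periodic, satisfies $\beta_{t+4}=\beta_t$, and does not depend on the input. Put $\beta=\beta_0$.

Now, for each $i\ge0$, give the copy translated by $(iN,0)$ the entering state $[D^{i\delta}F^i(S),\varnothing,\varnothing]$. Leave all other streams empty. Equation (3) fails only at the site $(0,3)$, for the finitely many $k\in S$. So Lemma 9 applies for a computable multiple $t_1$ of 4.

Every late toppling has $x\ge0$, $0\le y\le11$ and $k\ge0$. Hence only finitely many have nominal time below $t_1$, and they can be listed. Thus $\sigma_{t_1}$ is a computable finite modification of $\beta_{t_1}=\beta$.

If the machine halts, there are finitely many late topplings in all, and $\sigma_t=\beta_t$ for all large $t$. If it does not halt, late topplings occur at arbitrarily large times. None of them occurs in $(\beta_t)$. Since the dynamics is deterministic, the two evolutions then never coincide. ∎
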